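\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\newcommand{\la}{\lambda}
\newcommand{\mini}[1]{\operatorname{min}_{#1}}

\title{Locality of vertices of FFLV polytopes via sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin and Makhlin proved that being a vertex of an FFLV polytope is a local condition on the type $A$ Dynkin diagram. We give a short self-contained proof of this theorem by sorting sequences of antichains. Next, we derive their description of the permutation vertices from a quadratic identity. Finally, we show that the sorting argument applies unchanged in type $C$ and to all marked chain polytopes.
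\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to simplify the proof of the locality theorem of Feigin and Makhlin \cite[Theorem 1.1]{FM}. The theorem concerns the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytopes \cite{FFL1,FFL2,V}, whose integer points index monomial bases of irreducible representations. The FFLV polytope of a regular $\mathfrak{sl}_n$-weight is a Minkowski sum with one summand for each node of the Dynkin diagram. Locality means that vertices of the summands add up to a vertex as soon as this is true for every two adjacent nodes.

The proof in \cite{FM}, which is the only one we know of, first classifies the vertices for two adjacent nodes and derives an order property from this classification. It then builds a directed graph on the support of the point in question. An induction over an auxiliary order on the paths in this graph, with four cases, shows that the tight inequalities have full rank.

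Our proof needs none of these steps. An integer point of the polytope decomposes into a sequence of antichains. One pass of a bubble sort turns the first antichain into one that depends only on the point. Hence any two decompositions are connected by moves that change two \emph{neighboring} terms. The local condition says that a certain decomposition admits no moves. That decomposition is then unique, and this forces the point to be a vertex.

Section \ref{defsec} contains the definitions and statements, and Section \ref{allsec} contains the entire proof of locality. The remaining two sections are supplements. Section \ref{permsec} reproves the description of permutation vertices from \cite{FM}; the simple vertices, also studied there, are not revisited. Section \ref{Csec} extends locality to type $C$ and to the marked chain polytopes of \cite{ABS}, for which the lack of a description of the vertices was pointed out in \cite{FFLP}.

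Several ingredients come from earlier work. The Minkowski decomposition and its greedy proof are known \cite{S,FFL1,Fo,FFP}. Our exchange of two antichains is a variant of the straightening relation of Hibi and Li \cite{HL}; see \cite{M} for the quadratic relations of FFLV polytopes. Connecting decompositions by moves is the viewpoint of Markov bases \cite{DS}, studied for stable sets in \cite{OT}. What we add is that moves between neighboring terms suffice, and that locality follows at once from this.

\section{Definitions and results in type $A$}\label{defsec}

Fix a dominant integral $\mathfrak{sl}_n$-weight $\la=a_1\omega_1+\ldots+a_{n-1}\omega_{n-1}$. It is \emph{regular} if all $a_i$ are positive. Let $Q$ be the set of pairs of integers $(k,l)$ with $1\le k<l\le n$. We write $k(p)$ and $l(p)$ for the two entries of $p\in Q$, and we put $p\preceq q$ if $k(p)\le k(q)$ and $l(p)\le l(q)$.

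For $x\in\mathbb R^Q$ and a nonempty chain $c\subset Q$ with least element $p$ and greatest element $q$, set
\[
S(x,c)=\sum_{r\in c}x_r,\qquad M(\la,c)=\sum_{k(p)\le i<l(q)}a_i .
\]
A \emph{Dyck path} is a chain that starts and ends at pairs of the form $(i,i+1)$ and in which each step increases one entry by $1$. The \emph{FFLV polytope} $P_\la$ is the set of $x\in\mathbb R^Q_{\ge0}$ with $S(x,d)\le M(\la,d)$ for all Dyck paths $d$. Our main subject is the following result.

\begin{theorem}[{\cite[Theorem 1.1]{FM}}]\label{locality}
Suppose that $\la$ is regular and that $v_i$ is a vertex of $P_{a_i\omega_i}$ for $i=1,\dots,n-1$. Then $v_1+\ldots+v_{n-1}$ is a vertex of $P_\la$ exactly when each $v_i+v_{i+1}$, $1\le i\le n-2$, is a vertex of $P_{a_i\omega_i}+P_{a_{i+1}\omega_{i+1}}$.
\end{theorem}

We prove it in a form that covers singular weights too. Put
\[
Q_i=\{p\in Q:\ k(p)\le i<l(p)\}.
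\]
The vertices of $P_{a_i\omega_i}$ are the points $a_i\chi_A$, where $\chi_A$ is the indicator vector of a possibly empty antichain $A\subset Q_i$ (Proposition \ref{mink}). For given $i\le j$, call a pair of antichains $A\subset Q_i$, $B\subset Q_j$ \emph{rigid} if no other such pair has the same sum $\chi_A+\chi_B$. Call indices $i<j$ \emph{neighbors} if they are consecutive elements of $I=\{i: a_i>0\}$.

\begin{theorem}\label{main}
For each $i\in I$ let $A_i\subset Q_i$ be an antichain and let $v_i=a_i\chi_{A_i}$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The point $v=\sum_{i\in I}v_i$ is a vertex of $P_\la$.
\item For all neighbors $i<j$ the point $v_i+v_j$ is a vertex of $P_{a_i\omega_i}+P_{a_j\omega_j}$.
\item For all neighbors $i<j$ the pair $(A_i,A_j)$ is rigid.
\end{enumerate}
\end{theorem}

Theorem \ref{locality} is the equivalence of (a) and (b) for regular $\la$.

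\begin{example}
For $n=3$ each of $Q_1=\{(1,2),(1,3)\}$ and $Q_2=\{(1,3),(2,3)\}$ has three antichains. Among the nine pairs only $(\{(1,3)\},\varnothing)$ and $(\varnothing,\{(1,3)\})$ have equal sums. So $P_\la$ has seven vertices when $\la$ is regular.
\end{example}

We now turn to the permutation vertices. For $p=(k,l)$ let $\alpha_p=\alpha_k+\ldots+\alpha_{l-1}$ be the corresponding positive root, and let $\mu(x)=\la-\sum_p x_p\alpha_p$. By \cite{FFL1}, the irreducible module $L_\la$ has a basis indexed by the integer points of $P_\la$, in which the vector indexed by $x$ has weight $\mu(x)$. Thus for each $w\in S_n$ there is exactly one integer point $T_w\in P_\la$ with $\mu(T_w)=w\la$.

Think of $(k,l)$ as the segment $[k,l]$. The segments that are contained in $p$ and share an endpoint with $p$ form a Dyck path $d^p$. For $E\subset Q$ let $x(E)$ be the point that vanishes outside $E$ and satisfies $S(x(E),d^p)=M(\la,d^p)$ for all $p\in E$. These equations are unitriangular with respect to length, so they have a unique solution. Call $E$ \emph{closed} if the intersection of any two of its segments is empty or belongs to $E$. In particular, such an intersection is never a single point.

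\begin{theorem}[{\cite[Theorem 1.2]{FM}}]\label{perm}
The sets $\{T_w: w\in S_n\}$ and $\{x(E): E\text{ closed}\}$ coincide, and they consist of vertices of $P_\la$.
\end{theorem}

\section{Locality of vertices}\label{allsec}

In this section we prove Theorem \ref{main}. Every nonempty chain extends to a Dyck path with the same value of $M$, so
\begin{equation}\label{chains}
P_\la=\{x\in\mathbb R^Q_{\ge0}:\ S(x,c)\le M(\la,c)\text{ for all nonempty chains }c\}.
\end{equation}
The sets $Q_i$ have the following property:
\begin{equation}\label{star}
\text{if } p\preceq q,\ p\in Q_j \text{ and } q\in Q_i,\text{ then } p,q\in Q_h\text{ whenever } i\le h\le j .
\end{equation}
Indeed, $k(p)\le k(q)\le i\le h\le j<l(p)\le l(q)$. For $X\subset Q$ we denote by $\mini{i}X$ the antichain formed by those minimal elements of $X$ that lie in $Q_i$.

Given indices $i_1\le\ldots\le i_m$, a \emph{decomposition} of $x$ of type $(i_1,\dots,i_m)$ is a sequence of antichains $(B_1,\dots,B_m)$ such that
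\[
B_r\subset Q_{i_r}\quad\text{for all }r,\qquad x=\chi_{B_1}+\ldots+\chi_{B_m}.
\]
We say that the type is $\la$ if every index $i$ occurs in it $a_i$ times. The next proposition is known \cite{S,FFL1,Fo,FFP}; we include the proof to keep the argument self-contained.

\begin{proposition}\label{mink}
Every integer point of $P_\la$ has a decomposition of type $\la$. Moreover, $P_\la=\sum_i a_iC_i$, where $C_i$ is the convex hull of the vectors $\chi_A$ over all antichains $A\subset Q_i$. In particular, the vertices of $P_\la$ are integer points, and the vertices of $P_{a_i\omega_i}=a_iC_i$ are the points $a_i\chi_A$.
\end{proposition}

\begin{proof}
Let $x\in P_\la$ be an integer point. We use induction on $\sum a_i$; if $\la=0$, then $x=0$. Let $i$ be the least element of $I$. By \eqref{chains} for one-element chains, $l(p)>i$ for all $p\in\supp x$. Put $G=\mini{i}(\supp x)$. It suffices to show that $x-\chi_G\in P_{\la-\omega_i}$, and for this it suffices to check the chains $c\subset\supp x$.

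Let $p$ be the least element of $c$. If $k(p)>i$, then $M(\la-\omega_i,c)=M(\la,c)$ and there is nothing to prove. Otherwise take a minimal element $g\preceq p$ of $\supp x$. Then $g\in G$, and adding $g$ to $c$ does not change $M(\la,c)$, since $a_h=0$ for $h<i$. Hence
\[
S(x-\chi_G,c)\le S(x,c\cup\{g\})-1\le M(\la,c)-1=M(\la-\omega_i,c).
\]

If $y$ is a vertex of $P_\la$, then $Ny$ is an integer point of $P_{N\la}$ for some integer $N>0$. Decomposing it gives $y\in\sum a_iC_i$. Conversely, $\sum a_iC_i\subset P_\la$, because a chain $c$ meets an antichain $A\subset Q_i$ at most once, and only if $a_i$ is one of the terms of $M(\la,c)$. Finally, each $\chi_A$ is a vertex of the unit cube and hence of $C_i$.
\end{proof}

A \emph{move} changes two consecutive terms of a decomposition while preserving the type and the sum. Moves are reversible. The following lemma supplies the moves we need.

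\begin{lemma}\label{exchange}
Let $i\le j$, let $A\subset Q_i$ and $B\subset Q_j$ be antichains, and let $A'=\mini{i}(A\cup B)$. Then $\chi_A+\chi_B=\chi_{A'}+\chi_{B'}$ for an antichain $B'\subset Q_j$.
\end{lemma}

\begin{proof}
An element of $A\cap B$ is comparable to no other element of $A\cup B$. So $A\cap B\subset A'$, and the identity holds with $B'=(A\cap B)\cup((A\cup B)\setminus A')$.

Consider any $p\prec q$ in $A\cup B$. One of them lies in $A\setminus B$ and the other in $B\setminus A$. We have $p\in Q_i$ and $q\in Q_j$: this is clear if $p\in A$, and follows from \eqref{star} if $p\in B$. Also $p$ is minimal in $A\cup B$, since a union of two antichains has no three-element chain. Thus $p\in A'$ and $p\notin B'$, which shows that $B'$ is an antichain. An element of $B'\setminus B$ lies in $A\setminus A'$, so it is not minimal in $A\cup B$. Taking it as $q$, we see that it lies in $Q_j$.
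\end{proof}

\begin{lemma}\label{sort}
Any two decompositions of a point $x$ that have the same type are connected by a sequence of moves.
\end{lemma}

\begin{proof}
Let $(B_1,\dots,B_m)$ be a decomposition of type $(i_1,\dots,i_m)$ and let $G=\mini{i_1}(\supp x)$. Apply Lemma \ref{exchange} successively in positions
\[
(m-1,m),\ (m-2,m-1),\ \dots,\ (1,2).
\]
We claim that the resulting first term $F$ is $G$.

Let $g\in G$, say $g\in B_r$. By \eqref{star} with $p=q=g$, it lies in each of $Q_{i_1},\dots,Q_{i_r}$. As $g$ is minimal in $\supp x$, every step that encounters it in one of these positions places it in the left one of the two terms. It is therefore carried to the first position, and $G\subset F$. Conversely, let $q\in F$ and take a minimal element $p\preceq q$ of $\supp x$. Since $p\in Q_j$ for some $j\ge i_1$, property \eqref{star} gives $p\in G\subset F$. As $F$ is an antichain, $q=p\in G$.

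So both decompositions can be moved to decompositions that begin with $G$. Their remaining terms decompose $x-\chi_G$, and we conclude by induction on $m$.
\end{proof}

\begin{example}
Let $n=4$ and write $kl$ for $(k,l)$. In type $(1,2,3)$ the pass from the proof may look as follows:
\[
(\varnothing,\{24\},\{14\})\ \to\ (\varnothing,\{14\},\{24\})\ \to\ (\{14\},\varnothing,\{24\}).
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
A linear function has a unique maximum on a Minkowski sum at $\sum u_r$, with $u_r$ in the $r$th summand, if and only if it has a unique maximum on each summand at $u_r$. This gives (a)$\Rightarrow$(b). It also gives (b)$\Rightarrow$(c): a function with a unique maximum at $v_i+v_j$ has unique maxima at $\chi_{A_i}$ on $C_i$ and at $\chi_{A_j}$ on $C_j$, so its value on the sum of any other pair is smaller than on $\chi_{A_i}+\chi_{A_j}$.

Assume (c). The integer point $v\in P_\la$ is a convex combination of vertices with rational coefficients. In other words,
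\[
Nv=y_1+\ldots+y_N
\]
for some $N>0$ and some vertices $y_r$ of $P_\la$, not necessarily distinct. Consider the decomposition of $Nv$ of type $N\la$ in which each $A_i$ is repeated $Na_i$ times. Two consecutive terms form either a pair $(A_i,A_i)$, which is obviously rigid, or a pair $(A_i,A_j)$ for neighbors $i<j$, which is rigid by (c). So this decomposition admits no moves. By Lemma \ref{sort} it is the only decomposition of $Nv$ of type $N\la$.

On the other hand, each $y_r$ has a decomposition of type $\la$. Listing the terms of all these decompositions in the order of their indices, we get a decomposition of $Nv$ of type $N\la$. Hence each term with index $i$ equals $A_i$. Thus $v=y_1$, which is a vertex.
\end{proof}

The proof did not require knowing which pairs are rigid. This is easy to determine, by the recoloring argument familiar from stable set polytopes \cite{Ch}.

\begin{proposition}\label{rigid}
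A pair of antichains $A\subset Q_i$, $B\subset Q_j$ is rigid if and only if no connected component of the comparability graph of the symmetric difference $A\triangle B$ is contained in $Q_i\cap Q_j$.
\end{proposition}

\begin{proof}
A pair of antichains with sum $\chi_A+\chi_B$ contains $A\cap B$ in both terms and defines a proper two-coloring of the graph. Hence such pairs are obtained from $(A,B)$ by interchanging the two colors on some of the components. The new terms lie in $Q_i$ and $Q_j$ exactly when these components lie in $Q_i\cap Q_j$.
\end{proof}

For $j=i+1$ this recovers \cite[Proposition 2.2]{FM}.

\begin{remark}\label{singular}
The description for singular weights in \cite[Theorem 2.7]{FM} also follows. By Theorem \ref{main} for a regular weight, all pairs $(A_i,A_{i+1})$ in a tuple $(A_1,\dots,A_{n-1})$ are rigid exactly when some linear function has a unique maximum at $\chi_{A_i}$ on every $C_i$. Every vertex of a polytope maximizes some generic linear function. So for any $\la$ the vertices of $P_\la$ are precisely the sums $\sum a_i\chi_{A_i}$ over such tuples.
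\end{remark}

\section{Permutation vertices}\label{permsec}

In this section we prove Theorem \ref{perm}. A Dyck path $d$ is called \emph{tight} at $x$ if $S(x,d)=M(\la,d)$.

\begin{lemma}\label{closed}
If $E$ is closed, then $x(E)$ is a vertex of $P_\la$.
\end{lemma}

\begin{proof}
Fix $i$. Let $p_1$ be the smallest segment of $E$ containing $[i,i+1]$, and let $p_{r+1}$ be the smallest segment of $E$ containing $p_r$ in its interior. Continue as long as there are candidates; a smallest one then exists because $E$ is closed. The segments $p_r$ form a possibly empty antichain $A_i\subset Q_i\cap E$.

If $p\in E\cap Q_i$, then $p_1\subset p$. The last $p_r$ contained in $p$ cannot lie in the interior of $p$, so it belongs to $d^p$. Hence all $d^p$ with $p\in E$ are tight at the point $\sum a_i\chi_{A_i}\in P_\la$, which vanishes outside $E$. This point is therefore $x(E)$. It is a vertex, since it is determined by the inequalities that are tight at it.
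\end{proof}

Normalize the invariant scalar product by $|\alpha_p|^2=2$.

\begin{lemma}\label{norm}
For every $x\in\mathbb R^Q$ one has
\[
\frac{|\la|^2-|\mu(x)|^2}{2}=\sum_{p\in Q}x_p\big(M(\la,d^p)-S(x,d^p)\big)+\sum_{k<j<l}x_{(k,j)}x_{(j,l)}.
\]
\end{lemma}

\begin{proof}
Expand $|\la-\sum x_p\alpha_p|^2$. We have $(\la,\alpha_p)=M(\la,d^p)$. For $p\ne q$ the product $(\alpha_p,\alpha_q)$ is $1$ if $q\in d^p$ or $p\in d^q$, is $-1$ if the segments meet in a single point, and is $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perm}]
If $E$ is closed, the right-hand side in Lemma \ref{norm} vanishes at the integer point $x(E)\in P_\la$. So $\mu(x(E))$ is a weight of $L_\la$ of length $|\la|$. All weights of $L_\la$ lie in the convex hull of the orbit $S_n\la$, and this orbit lies on a sphere. Hence $\mu(x(E))=w\la$ and $x(E)=T_w$ for some $w$.

Conversely, let $x=T_w$. The terms on the right in Lemma \ref{norm} are nonnegative, so they all vanish. Thus $d^p$ is tight for all $p\in\supp x$, and the sets $K$ and $L$ of left and right endpoints of segments in $\supp x$ are disjoint. Let $E$ consist of those $p\in Q\cap(K\times L)$ for which $d^p$ is tight. Then $x=x(E)$, and no two segments of $E$ meet in a single point.

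It remains to consider $(k,l),(k',l')\in E$ with $k<k'<l<l'$. The paths $d^{(k,l)}$ and $d^{(k',l')}$ both pass through $(k',l)$. Exchanging their parts after this element gives two Dyck paths with the same total $S$ and the same total $M$, so both are tight. One of them is $d^{(k',l)}$. Hence $(k',l)\in E$, and $E$ is closed.
\end{proof}

\section{Applications to type $C$ and marked chain polytopes}\label{Csec}

Let now $Q$ be any finite poset with two order-preserving maps $k,l\colon Q\to\{1,\dots,n\}$ such that $k(p)\le l(p)$ for all $p$. Let $\la=(a_1,\dots,a_{n-1})$ be a vector of nonnegative integers and let $\omega_i$ be the unit vectors. Define $Q_i$, $S$ and $M$ as in Section \ref{defsec}, and define $P_\la$ by \eqref{chains}.

\begin{theorem}\label{general}
Theorem \ref{main}, Propositions \ref{mink} and \ref{rigid} and Remark \ref{singular} hold for these polytopes.
\end{theorem}

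\begin{proof}
Once \eqref{chains} is established, Section \ref{allsec} uses only the stated properties of $k$ and $l$.
\end{proof}

Consider first $\mathfrak{sp}_{2n}$ and a dominant weight $(a_1,\dots,a_n)$. The coordinates of the FFLV polytope \cite{FFL2} are indexed by the pairs $p=(i,j)$ with $1\le i<j\le 2n+1-i$, ordered entrywise. A Dyck path starts at some $(i_0,i_0+1)$ and ends either at some $(j,j+1)$ or on the line $i+j=2n+1$. The corresponding bound is $a_{i_0}+\ldots+a_j$ in the first case and $a_{i_0}+\ldots+a_n$ in the second. Put
\[
k(p)=i,\qquad l(p)=\min(j,n+1).
\]
Then both bounds equal $M$, and every nonempty chain again extends to a Dyck path with the same $M$. So Theorem \ref{general} applies with $n+1$ in place of $n$. Rigidity of $(A,B)$ involves only the elements of $A\cup B$, so it may be tested in the poset of $\mathfrak{sl}_{2n}$, and we recover \cite[Theorem 5.1]{FM}.

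Next, take a finite poset with a set of marked elements that contains all minimal and maximal elements. Let $\varphi$ be an order-preserving integer function on the marked elements, and let $Q$ be the subposet of unmarked ones. The \emph{marked chain polytope} \cite{ABS} consists of the $x\in\mathbb R^Q_{\ge0}$ such that
\[
x_{p_1}+\ldots+x_{p_s}\le\varphi(b')-\varphi(b)
\]
for all chains $b\prec p_1\prec\ldots\prec p_s\prec b'$ with $b,b'$ marked and $p_r\in Q$. Let $t_1<\ldots<t_n$ be the values of $\varphi$, put $a_i=t_{i+1}-t_i$, and define $k$ and $l$ by
\[
t_{k(p)}=\max_{b\prec p}\varphi(b),\qquad t_{l(p)}=\min_{b'\succ p}\varphi(b').
\]
These maps have the required properties, and the strongest inequality for a given chain $c\subset Q$ is $S(x,c)\le M(\la,c)$. So the marked chain polytope is $P_\la$. Its vertices are therefore the sums $\sum a_i\chi_{A_i}$ of antichains $A_i\subset Q_i$ such that, for each $1\le i\le n-2$, every component of the comparability graph of $A_i\triangle A_{i+1}$ has an element outside $Q_i\cap Q_{i+1}$.

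\begin{thebibliography}{FFLP}

\bibitem[ABS]{ABS}
F.~Ardila, T.~Bliem, D.~Salazar, \emph{Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes}, J. Combin. Theory Ser. A 118 (2011), 2454--2462.

\bibitem[Ch]{Ch}
V.~Chv\'atal, \emph{On certain polytopes associated with graphs}, J. Combin. Theory Ser. B 18 (1975), 138--154.

\bibitem[DS]{DS}
P.~Diaconis, B.~Sturmfels, \emph{Algebraic algorithms for sampling from conditional distributions}, Ann. Statist. 26 (1998), 363--397.

\bibitem[FFLP]{FFLP}
X.~Fang, G.~Fourier, J.-P.~Litza, C.~Pegel, \emph{A continuous family of marked poset polytopes}, arXiv:1712.01037.

\bibitem[FFP]{FFP}
X.~Fang, G.~Fourier, C.~Pegel, \emph{The Minkowski property and reflexivity of marked poset polytopes}, Electron. J. Combin. 27 (2020), P1.27.

\bibitem[FFL1]{FFL1}
E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups 16 (2011), 71--89.

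\bibitem[FFL2]{FFL2}
E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. (2011), no.~24, 5760--5784.

\bibitem[FM]{FM}
E.~Feigin, I.~Makhlin, \emph{Vertices of FFLV polytopes}, J. Algebraic Combin. 45 (2017), 1083--1110. Statements are numbered as in arXiv:1604.08844.

\bibitem[Fo]{Fo}
G.~Fourier, \emph{Marked poset polytopes: Minkowski sums, indecomposables, and unimodular equivalence}, arXiv:1410.8744.

\bibitem[HL]{HL}
T.~Hibi, N.~Li, \emph{Chain polytopes and algebras with straightening laws}, arXiv:1207.2538.

\bibitem[M]{M}
I.~Makhlin, \emph{Gr\"obner fans of Hibi ideals, generalized Hibi ideals and flag varieties}, arXiv:2003.02916.

\bibitem[OT]{OT}
H.~Ohsugi, A.~Tsuchiya, \emph{Kempe equivalence and quadratic toric rings}, arXiv:2303.12824.

\bibitem[S]{S}
R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986), 9--23.

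\bibitem[V]{V}
E.~Vinberg, \emph{On some canonical bases of representation spaces of simple Lie algebras}, conference talk, Bielefeld, 2005.

\end{thebibliography}

\end{document}
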